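\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hochschild cohomology and star products without continuity]
{Hochschild cohomology and star products of smooth functions without continuity assumptions}
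\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been an open question whether the Hochschild--Kostant--Rosenberg theorem holds for the full Hochschild complex of $C^\infty(M)$, with no continuity or locality imposed on cochains. We show that it fails in every degree $n\ge2$ on every manifold of positive dimension, and that $\HH^n$ has dimension $2^{2^{\aleph_0}}$. Kontsevich's formality theorem also fails for this complex. Nevertheless, arbitrary real star products on a symplectic manifold can be classified completely. Each is equivalent to a differential star product twisted by a unique automorphism of the ring of scalars. The proof uses positivity, and the statement is false for complex-valued functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected, second countable smooth manifold without boundary, of dimension $d\ge1$. We write $\K=\R$ or $\C$, $A=C^\infty(M,\K)$ and $\cc=2^{\aleph_0}$. The Hochschild complex $C^n(A)=\mathrm{Hom}_\K(A^{\otimes n},A)$ consists of \emph{all} multilinear maps. Its differential is $\delta$ and its cohomology is $\HH^\bullet(A)$. Let $\V^n$ be the space of $n$-vector fields. The Hochschild--Kostant--Rosenberg (HKR) map $\V^n\to\HH^n(A)$ of \cite{HKR} is injective, and it is bijective for $n\le1$.

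\subsection*{Previous results}
The HKR map is an isomorphism if one admits only multidifferential cochains (Vey \cite{Vey}), local cochains (Cahen--De~Wilde--Gutt \cite{CDG}), or continuous cochains (Connes \cite{Co}, Pflaum \cite{Pf}, Nadaud \cite{Na}). Kontsevich \cite{Ko} proved that the multidifferential complex is a formal dg Lie algebra, and Campos \cite{Ca} proved the homotopy Batalin--Vilkovisky refinement. Recent work, such as \cite{An,DESW}, also concerns continuous or multidifferential cochains.

Differential star products on a symplectic manifold are classified by $H^2(M)[[\hbar]]$, by work of Fedosov, Nest--Tsygan, Deligne and Bertelson--Cahen--Gutt \cite{Fe,NT,De,BCG}. Pinczon \cite{Pi} showed that the continuous and differential deformation theories agree.

For the full complex, the cohomology in degrees $n\ge2$ was unknown, even for $M=\R^d$. The problem is recorded by Gutt \cite[\S2.2]{Gu} and Dolgushev \cite[\S2]{Do}. Cattaneo, Fiorenza and Longoni \cite[\S1]{CFL} state it as follows: for ordinary smooth manifolds ``it is not known whether the space of multivector fields is quasi-isomorphic to the Hochschild cohomology''.

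\subsection*{New results}
We answer this question and the corresponding questions about formality and symplectic star products.

\begin{main}\label{A}
For every $n\ge2$, both $\HH^n(A)$ and $\HH^n(A)/\V^n$ have dimension $2^{\cc}$ over $\K$. Thus the HKR map is an isomorphism exactly in degrees $0$ and $1$.
\end{main}

\begin{main}\label{B}
The dg Lie algebra $C^\bullet(A)[1]$ is not formal: it is not quasi-isomorphic to its own cohomology.
\end{main}

By a \emph{star product} we mean an associative $\K[[\hbar]]$-bilinear product on $A[[\hbar]]$,
\begin{equation}\label{star}
f\star g=fg+\sum_{j\ge1}\hbar^jC_j(f,g),
\end{equation}
with \emph{arbitrary} bilinear maps $C_j$. It automatically has a unit, which we do not normalize. It quantizes the Poisson bracket $\{f,g\}=C_1(f,g)-C_1(g,f)$. It is \emph{differential} if each $C_j$ is a bidifferential operator, of locally finite order. It is \emph{real} if $\K=\R$. It is \emph{Hermitian} if $\K=\C$ and $\overline{f\star g}=\bar g\star\bar f$, where $\bar\hbar=-\hbar$.

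An \emph{equivalence} of star products is a ring isomorphism $\id+\sum_{j\ge1}\hbar^jS_j$ with $\K$-linear maps $S_j$. If the $S_j$ are only additive, we call it a \emph{ring equivalence}.

Let $\Sigma$ be the group of ring automorphisms of $\R[[\hbar]]$ that fix $\hbar$ and are the identity modulo $\hbar$. It has cardinality $2^\cc$, since the values $\sigma(c)\in c+\hbar\R[[\hbar]]$ can be prescribed freely on a transcendence basis of $\R$. Fix a Hamel basis of $A$, and let $S_\sigma$ act on $A[[\hbar]]$ by applying $\sigma$ to all coefficients in this basis. If $\star$ is a real star product, so is its \emph{scalar twist}
\[
f\star^\sigma g=S_\sigma^{-1}(S_\sigma f\star S_\sigma g).
\]
It is the same abstract ring, with scalars acting through $\sigma$.

\begin{main}\label{C}
Let $(M,\omega)$ be symplectic.
\begin{enumerate}
\item[(a)] Every real or Hermitian star product quantizing $\omega$ is ring equivalent to a differential star product.
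\item[(b)] Every real star product quantizing $\omega$ is equivalent to $\star^\sigma$ for a unique $\sigma\in\Sigma$ and a differential star product $\star$, unique up to differential equivalence. Hence
\[
\{\text{all real star products quantizing }\omega\}/\text{equivalence}\ \cong\ \Sigma\times H^2(M,\R)[[\hbar]].
\]
\end{enumerate}
\end{main}

For example, every real or Hermitian quantization of $\R^{2n}$ is the Moyal algebra as a ring. The next theorem shows that neither reality nor the hypothesis on the Poisson structure can be omitted from Theorem~\ref{C}.

\begin{main}\label{D}
Let $\star$ be a differential star product on $M$ and let $r\ge1$. Assume either that $\K=\C$, or that $\K=\R$ and there is a point at which all coefficients of all the $C_j$ vanish to infinite order. Then there are $2^\cc$ star products, congruent to $\star$ modulo $\hbar^r$ and with the same Poisson bracket, such that no two are ring equivalent and none is ring equivalent to a differential star product.
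\end{main}

We use two kinds of new cohomology classes. The first come from derivations of the ground field and give Theorem~\ref{B} (Section~3). The second come from wave packets accumulating at a point and give Theorems~\ref{A} and~\ref{D} (Section~4). Theorem~\ref{C} follows from an automatic smoothness theorem (Sections~5 and~6).

We work in ZFC. Some use of choice is needed: in Shelah's model \cite{She} of ZF with dependent choice, all sets of reals have the Baire property, so all cochains are continuous. We do not determine the ring structure of $\HH^\bullet(A)$. We also leave open whether Theorem~\ref{C}(a) extends to all Poisson structures that nowhere vanish to infinite order.

\section{Preliminaries}

For an additive map $T$ we write $\delta T(f,g)=fTg-T(fg)+gTf$. A function is \emph{flat} on a set if it vanishes there with all its derivatives. We use three known facts.

\begin{enumerate}
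\item[(F1)] A symmetric bidifferential $2$-cocycle is $\delta$ of a differential operator \cite{Vey,CDG}.
\item[(F2)] For a commutative algebra and a symmetric bimodule, the alternation of a Hochschild cocycle is a derivation in each argument, and the alternation of a coboundary is zero. This is dual to the antisymmetrization map of \cite[\S1.3]{Lo}.
\item[(F3)] A smooth function on an open subset of $\R^n$ that is flat on a closed set $Z$ is a product of two, hence of any number of, smooth functions flat on $Z$ \cite[Lemme V.2.4]{To}.
\end{enumerate}

The first lemma is presumably folklore.

\begin{lem}\label{der}
Let $U\subset M$ be open. Every additive derivation $D:A\to C^\infty(U,\K)$ is $\K$-linear, and hence is a vector field on $U$.
\end{lem}

\begin{proof}
If $f$ vanishes near $a\in U$, then $f=fg$ for some $g$ with $g(a)=0$, so $Df(a)=0$.

Suppose $Dc\ne0$ for a constant $c$. Choose distinct points $a_n\to a\in U$, different from $a$, with $Dc(a_n)\neq0$. Then $\theta_n(s)=Ds(a_n)$ is a nonzero derivation of $\K$. It is unbounded on every neighbourhood of $0$, because $\theta_n(Nc-q)=N\theta_n(c)$ for integers $N$ and algebraic numbers $q\in\K$.

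Take bump functions $\chi_n$ with disjoint supports and $\chi_n=1$ near $a_n$. Choose constants $c_n$ with $|\theta_n(c_n)|>n$, so small that $f=\sum c_n\chi_n$ converges in $C^\infty(M)$. Then $Df(a_n)=\theta_n(c_n)$ is unbounded. This contradicts the continuity of $Df$ at $a$.
\end{proof}

\begin{lem}\label{compare}
Let $\star$ on $A[[\hbar]]$ and $\star'$ on $C^\infty(U,\K)[[\hbar]]$ be products of the form \eqref{star} with biadditive coefficients $C_j$, $C_j'$, which are bidifferential for $j<r$. Let
$\Psi f=f|_U+\sum_{j\ge1}\hbar^j\Psi_jf$
be a ring homomorphism from $\star$ to $\star'$. Then $\Psi_j$ is a differential operator on $U$ for $j<r$, and $C_r-C_r'-\delta\Psi_r$ is a bidifferential operator on $U$.
\end{lem}

\begin{proof}
The coefficient of $\hbar^j$ in $\Psi(f\star g)=\Psi f\star'\Psi g$ expresses $C_j-C'_j-\delta\Psi_j$ through compositions of the $C_i,C_i',\Psi_i$ with $i<j$. So this expression is bidifferential if $j\le r$ and the earlier $\Psi_i$ are differential. If $j<r$, then $\delta\Psi_j$ is a symmetric bidifferential cocycle. By (F1), $\Psi_j$ differs from a differential operator by an additive derivation. Lemma~\ref{der} completes the induction.
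\end{proof}

\section{Derivations of the ground field and non-formality}

Let $\theta$ be a nonzero derivation of the field $\K$; one exists because $\K$ is transcendental over $\Q$. Fix a Hamel basis $(e_i)$ of $A$ and put $\Theta(\sum c_ie_i)=\sum\theta(c_i)e_i$. Then
\begin{equation}\label{Theta}
\Theta(cf)=c\,\Theta f+\theta(c)f\qquad(c\in\K).
\end{equation}
By \eqref{Theta}, $\delta\Theta$ is $\K$-bilinear, so it is a symmetric cocycle in $C^2(A)$. Its class $\kappa$ is the usual Kodaira--Spencer class of $\theta$; see for instance \cite[\S3.5]{Sh}.

\begin{prop}\label{KS}
The class $\kappa$ does not lie in $\V^2$. Its Gerstenhaber bracket with every function and every vector field is zero in $\HH^\bullet(A)$.
\end{prop}

\begin{proof}
If $\kappa\in\V^2$, then by symmetry $\delta\Theta=\delta T$ with $T$ linear. So $\Theta-T$ is an additive derivation. It is linear by Lemma~\ref{der}, which contradicts \eqref{Theta}.

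The bracket of a symmetric $2$-cochain with a function vanishes. For a vector field $X$ we have $[X,\delta\Theta]=\delta[X,\Theta]$, and $[X,\Theta]$ is $\K$-linear by \eqref{Theta}.
\end{proof}

\begin{rem}
The HKR map also fails to be surjective for a graded manifold $N$ with body $M$, the setting of \cite{CFL}. A splitting gives algebra maps $A\to C^\infty(N)\to A$ with composite the identity. They induce a chain map $C^\bullet(C^\infty(N))\to C^\bullet(A)$ that preserves multivector fields. If we extend $(e_i)$ to a homogeneous basis of $C^\infty(N)$, this map takes the cocycle $\delta\Theta$ of $N$ to that of $M$.
\end{rem}

\begin{lem}\label{inv}
Let $c\in C^2(A)$ be a symmetric cocycle, and let $f*g=fg+\eps c(f,g)$ on $A[\eps]$, where $\eps^2=0$. If every vector field, extended $\eps$-linearly, is a derivation of $*$, then $c$ is a coboundary.
\end{lem}

\begin{proof}
Fix $f\in A$ and $a\in M$, and let $\mm\subset A$ be the maximal ideal of $a$. For a vector field $X$, both $g\mapsto f*Xg$ and $fX$ are derivations of the commutative product $*$. Subtracting, we see that $g\mapsto c(f,Xg)$ is a derivation of $A$. Hence the functional $\lambda(g)=c(f,g)(a)$ vanishes on $X(\mm^2)$ for every $X$.

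For $g\in\mm^2$ and $h\in A$ we have $gXh=X(gh)-(hX)g$, so $\lambda(gXh)=0$. The function $1$ is a finite sum $\sum X_ih_i$: take the components $h_i$ of an embedding in Euclidean space, and $X_i=\frac1d\nabla h_i$ for the induced metric. Thus $\lambda(\mm^2)=0$.

If $h\in\mm$ and $\dd h(a)\ne0$, choose $X$ with $Xh(a)=1$. Then $X(h^2)-2h\in\mm^2$, so $\lambda(h)=0$. Such $h$ span $\mm$. Since $a$ was arbitrary, $c(f,g)=c(f,1)g$. By symmetry $c(f,g)=c(1,1)fg$, which is the coboundary of multiplication by $c(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\mathfrak g=C^\bullet(A)[1]$ and $H=\HH^\bullet(A)[1]$. If $\mathfrak g$ is formal, there is an $L_\infty$-morphism $\mathcal U:H\to\mathfrak g$ whose linear part $\mathcal U_1$ sends each class to a representative \cite[\S4]{Ko}. The cocycle $c=\mathcal U_1(\kappa)$ is symmetric, since all $2$-coboundaries are.

Extend scalars to $\K[\eps]$ and twist $\mathcal U$ by the Maurer--Cartan element $\eps\kappa$, whose image is $\eps c$. This gives a $\K[\eps]$-linear $L_\infty$-morphism
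\[
\bigl(H[\eps],\ \eps[\kappa,\cdot]\bigr)\longrightarrow\bigl(\mathfrak g[\eps],\ \delta+\eps[c,\cdot]\bigr)
\]
that reduces to $\mathcal U$ modulo $\eps$. The target is the Hochschild complex over $\K[\eps]$ of the commutative algebra $\tilde A=(A[\eps],\,fg+\eps c(f,g))$. Its cohomology in degrees $-1$ and $0$ is $\tilde A$ and $\mathrm{Der}_{\K[\eps]}\tilde A$. By Proposition~\ref{KS}, the cohomology of the source in these degrees is $A[\eps]$ and $\V^1[\eps]$.

An $L_\infty$-morphism induces a morphism of graded Lie algebras on cohomology. We therefore obtain $\K[\eps]$-linear maps $\phi:A[\eps]\to\tilde A$ and $\psi:\V^1[\eps]\to\mathrm{Der}\,\tilde A$ with
\[
\phi\equiv\id \pmod\eps,\qquad \psi(X)\phi(f)=\phi(Xf).
\]
Transport the product of $\tilde A$ to $A[\eps]$ along the bijection $\phi$. The result is $fg+\eps c'(f,g)$ with $[c']=\kappa$, and every vector field is a derivation of it. Lemma~\ref{inv} gives $\kappa=0$, contradicting Proposition~\ref{KS}.
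\end{proof}

\section{Wave packets}

Fix $o\in M$ and real functions $x_1,\dots,x_d\in A$ that are coordinates centred at $o$. Let $\cM\supset A$ be the algebra of smooth functions on $M\setminus\{o\}$ each of whose derivatives is $O(|x|^{-N})$ near $o$, for some $N$ depending on the derivative. The functions flat at $o$ form an ideal $I$ of $\cM$. Put
\[
G=\cM/I,\qquad \hat A=A/I=\K[[x_1,\dots,x_d]],\qquad F=\mathrm{Frac}\,\hat A,
\]
where the description of $\hat A$ is Borel's theorem. The operators $\partial_j$ act on all three rings. We will find vector spaces over $F$ inside $\cM/A$, so that derivations of the field $F$ produce Hochschild classes of $A$.

\subsection{The modules $W_m$}
Choose real numbers $w_1,\dots,w_d\in(0,1)$ and $v_1,\dots,v_d>1$ that are jointly linearly independent over $\Q$. Let $W$ be the space of formal series $u=\sum_{\gamma\in\R}h^\gamma u_\gamma(y)$ with finitely many terms below any given exponent. Here $u_\gamma\in C^\infty(\R^d,\K)$ is supported in the closed unit ball. The symbol $h$ is unrelated to $\hbar$.

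For integers $m\ge0$ let $W_m$ be a copy of $W$; when $\K=\R$ we use only $m=0$. Multiplication of series gives products $W_m\times W_{m'}\to W_{m+m'}$. We let $f\in\hat A$ and $\partial_j$ act on $W_m$ by
\[
f(h^{w_1}+hy_1,\dots,h^{w_d}+hy_d)\qquad\text{and}\qquad
\mathrm i\,m\,h^{-v_j}+h^{-1}\frac{\partial}{\partial y_j},
\]
respectively. These actions satisfy the Leibniz rules.

Put $h_n=2^{-n}$, $p_n=(h_n^{w_j})_j$ and $\xi_n=(h_n^{-v_j})_j$. For $n\ge n_0$ the balls $B_n=\{|x-p_n|\le h_n\}$ are disjoint and lie in $\{x_1>0\}$. Given $u\in W_m$, choose smooth functions $u^{(n)}$ supported in the unit ball that have the asymptotic expansion $\sum h_n^\gamma u_\gamma$, as $n\to\infty$, in every $C^k$ norm. Partial sums of sufficiently slowly growing length will do. Let $\rho_m(u)\in G$ be the class of
\[
\sum_{n\ge n_0}e^{\mathrm i m\xi_n\cdot x}\,u^{(n)}\Bigl(\frac{x-p_n}{h_n}\Bigr).
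\]

\begin{lem}\label{packets}
\begin{enumerate}
\item[(a)] The maps $\rho_m$ are well defined and respect products and the actions of $\hat A$ and $\partial_j$. The induced map $W_m\to G/\hat A=\cM/A$ is injective.
\item[(b)] Every nonzero element of $\hat A$ acts bijectively on $W_m$. If $m\ge1$, so does every nonzero differential operator with coefficients in $\hat A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $B_n$, the norm $|x|$ is comparable to a fixed positive power of $h_n$. Each differentiation costs at most a fixed negative power of $h_n$. So the displayed function lies in $\cM$, and two choices of $u^{(n)}$ give functions that differ by an element of $I$. The compatibilities follow from Taylor's formula and the chain rule.

Suppose the function extends smoothly over $o$. It vanishes on $\{x_1<0\}$, so it is flat at $o$. But if $u\ne0$ has lowest exponent $\gamma$, its supremum on $B_n$ is comparable to $h_n^\gamma$. Hence $u=0$.

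(b) Let $\eta=\min_j\min(1-w_j,v_j-1)>0$. The monomial $x^a\partial^b$, with $b=0$ if $m=0$, acts as
\[
(\mathrm i m)^{|b|}\,h^{w\cdot a-v\cdot b}(1+R_{ab}),
\]
where $R_{ab}$ raises exponents of $h$ by at least $\eta$. The numbers $w\cdot a-v\cdot b$ are distinct. For bounded $b$, only finitely many of them lie below any given bound. So a nonzero operator has a unique monomial of lowest exponent. It therefore acts as $c\,h^\gamma(1+R)$, where $c\ne0$ and $R$ raises exponents by a fixed positive amount. The Neumann series inverts it.
\end{proof}

In particular, each $W_m$ is a vector space over $F$. We regard it as an $A$-submodule of $\cM/A$.

\begin{lem}\label{extend}
Let $\beta:A^p\to\cM$ be an additive derivation in each argument. If $\beta(x_{i_1},\dots,x_{i_p})\in A$ for all indices, then $\beta$ takes values in $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{der}, on a punctured neighbourhood of $o$ we have
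\[
\beta(f_1,\dots,f_p)=\sum\partial_{i_1}f_1\cdots\partial_{i_p}f_p\;\beta(x_{i_1},\dots,x_{i_p}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $p=n-1\ge1$. Let $\Omega$ be the module of K\"ahler differentials of $F$ over $\K(x_1,\dots,x_d)$. The series $e^{\lambda x_1}$, for $\lambda$ in a $\Q$-basis of $\R$, are algebraically independent over $\K(x_1,\dots,x_d)$. Thus $\dim_F\Omega=\cc$. It follows that $\mathrm{Hom}_F(\bigwedge^p\Omega,W_0)$ has cardinality $2^\cc$, and so has $\K$-dimension $2^\cc$.

An element $\alpha$ of this space defines an alternating multiderivation $A^p\to W_0\subset\cM/A$, which is a Hochschild cocycle. Lift it to a multilinear map $\tilde\alpha:A^p\to\cM$. Then $\delta\tilde\alpha$ is an $n$-cocycle with values in $A$, and its class depends only on $\alpha$, linearly.

Suppose that $\delta\tilde\alpha=v+\delta\eta$ with $v\in\V^n$ and $\eta\in C^p(A)$. Applying (F2) to the module $\cM$ gives $v=0$. So $\tilde\alpha-\eta$ is a cocycle. Its alternation is a multiderivation $A^p\to\cM$ congruent to $\alpha$ modulo $A$. Since $\alpha$ vanishes on the coordinates, Lemma~\ref{extend} gives $\alpha=0$.

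Thus $\dim\HH^n(A)/\V^n\ge2^\cc$. On the other hand $|C^n(A)|\le\cc^\cc=2^\cc$. \qed

\subsection{Proof of Theorem \ref{D}}
First let $\K=\C$. Let $\Gamma\subset\hat A$ consist of the $x_j$, the Taylor series at $o$ of the coefficients of all the $C_j$, and all their derivatives. This is a countable set. The field $k=\C(\Gamma)\subset F$ is stable under the $\partial_j$. Now put $\Omega=\Omega_{F/k}$. It is a module over the ring of differential operators $\cD=F[\partial_1,\dots,\partial_d]$, by the rule $\partial_j(f\,\dd g)=\partial_jf\,\dd g+f\,\dd\partial_jg$.

The ring $\cD$ is a Noetherian domain, so it has a skew field of fractions $\mathcal K$, which is flat over $\cD$. For $m\ge1$, Lemma~\ref{packets}(b) makes $W_m$ a $\mathcal K$-vector space. Hence $\mathrm{Hom}_\cD(-,W_m)=\mathrm{Hom}_{\mathcal K}(\mathcal K\otimes_\cD-,W_m)$ is exact. That is, \emph{$W_m$ is an injective $\cD$-module for $m\ge1$.}

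\begin{lem}\label{rank}
The module $\Omega$ contains a free $\cD$-submodule of rank $\cc$. Consequently there are $2^\cc$ distinct $\cD$-linear maps $\phi:\Omega\to W_1$.
\end{lem}

\begin{proof}
Let $k_0\subset\C$ be the countable field generated by the coefficients of the series in $\Gamma$. Choose series $f_\lambda\in\hat A$, $\lambda\in\R$, whose coefficients are jointly algebraically independent over $k_0$. Suppose there is a finite relation $\sum P_\lambda\,\dd f_\lambda=0$ with $P_\lambda\in\cD$. Then it holds in $\Omega_{F/\Q}$ modulo the $F$-span of $\dd\Gamma$ and of finitely many $\dd c_1,\dots,\dd c_s$ with $c_i\in\C$.

A derivation $\theta$ of $\C$ over $k_0$ acts coefficientwise on $\hat A$, hence on $F$. It kills $\Gamma$ and commutes with the $\partial_j$. So $\sum P_\lambda(\theta f_\lambda)=0$ whenever $\theta(c_1)=\dots=\theta(c_s)=0$.

Fix an index $\mu$. By algebraic independence there are derivations $\theta_g$ over $k_0$, depending linearly on $g\in\hat A$, with $\theta_gf_\mu=g$ and $\theta_gf_\lambda=0$ for $\lambda\ne\mu$. Therefore $P_\mu$ kills a subspace of $\hat A$ of finite codimension. So $P_\mu:\hat A\to F$ has finite rank over $\C$, as do its iterated commutators with the $x_j$. If $P_\mu\ne0$, one of these is multiplication by a nonzero element of $F$, which is absurd. Thus the $\dd f_\lambda$ are $\cD$-independent.

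The last assertion follows from the injectivity of $W_1$.
\end{proof}

\begin{lem}\label{integrate}
For each such $\phi$ there is a $k$-algebra homomorphism
\[
\Phi=\id+\sum_{m\ge1}t^m\Phi_m:\ F\longrightarrow F\oplus\prod_{m\ge1}t^mW_m
\]
that commutes with the $\partial_j$ and has $\Phi_1=\phi\circ\dd$.
\end{lem}

\begin{proof}
Let $E_m$ be the quotient of the target by the terms of degree $>m$ in $t$. The map $\id+t\phi\circ\dd:F\to E_1$ has the required properties. Suppose we have such a map to $E_{m-1}$. Field extensions in characteristic zero are formally smooth, so it lifts to a $k$-algebra map $\Phi':F\to E_m$.

The commutators $[\partial_j,\Phi']$ are $k$-linear derivations $F\to W_m$. Write them as $\beta_j\circ\dd$ with $\beta_j\in\mathrm{Hom}_F(\Omega,W_m)$. Since the $\partial_j$ commute, $[\partial_i,\beta_j]=[\partial_j,\beta_i]$. Hence
\[
\partial_j(u,\eta)=(\partial_ju+\beta_j\eta,\ \partial_j\eta)
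\]
makes $W_m\oplus\Omega$ a $\cD$-module extension of $\Omega$ by $W_m$. It splits because $W_m$ is injective. A splitting is an $F$-linear map $\gamma:\Omega\to W_m$ with $[\partial_j,\gamma]=-\beta_j$ for all $j$. Then $\Phi'+t^m\gamma\circ\dd$ is a lift that commutes with the $\partial_j$.
\end{proof}

The product $\star$ extends to $\cM[[\hbar]]$ and descends to $G[[\hbar]]$. Set $t=\hbar^r$ and apply the maps $\rho_m$. Then $\Phi$ gives a map $\hat A[[\hbar]]\to G[[\hbar]]$. This map is multiplicative, commutes with the $\partial_j$, and fixes the coefficients of the $C_j$. So it is a homomorphism for $\star$.

Choose linear maps $T_m:A\to\cM$ that vanish on $I$ and lift $\rho_m\Phi_m$. The map
\[
T=\id+\sum_{m\ge1}\hbar^{rm}T_m:\ A[[\hbar]]\to\cM[[\hbar]]
\]
is injective and is the identity on $I[[\hbar]]$. Its image is therefore the full preimage of $\Phi(\hat A[[\hbar]])$, which is closed under $\star$. Thus
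\[
f\star_\phi g=T^{-1}(Tf\star Tg)
\]
is a star product on $M$. Its coefficients are $C_j$ for $j<r$, and $C_r+\delta T_1$ in order $r$. Since $\delta T_1$ is symmetric, the Poisson bracket is unchanged even if $r=1$.

Suppose $S$ is a ring equivalence from $\star_\phi$ to $\star_{\phi'}$. By Lemma~\ref{compare}, $\delta(T_1-T_1'-S_r)$ is bidifferential on $M$. By (F1) there is a differential operator $D$ on $M$ such that $T_1-T_1'-S_r-D$ is an additive derivation $A\to\cM$. Modulo $A$ it equals $(\phi-\phi')\circ\dd$, which kills the coordinates. Lemma~\ref{extend} gives $\phi=\phi'$. If $\star_\phi$ is ring equivalent to a differential star product, the same argument without $T_1'$ gives $\phi=0$. With Lemma~\ref{rank}, this proves the complex case.

In the real case, take for $o$ the point in the hypothesis. Then $\star$ induces the undeformed product on $G[[\hbar]]$, so $\Phi$ need not commute with the $\partial_j$. Take $k=\R(x_1,\dots,x_d)$, replace every $W_m$ by $W_0$, and let $\phi$ be any of the $2^\cc$ $F$-linear maps $\Omega_{F/k}\to W_0$. Formal smoothness alone provides $\Phi$, and the rest of the proof is unchanged. \qed

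\section{Automatic smoothness}

In this section all functions are real. We put $\Lambda=\R[[\hbar]]$ and $J=(-1,1)$.

\begin{thm}\label{rigid}
Let $d\ge2$. Let $B$ be a commutative $\Lambda$-algebra, $\hbar$-adically complete and without $\hbar$-torsion, with $B/\hbar B=C^\infty(J^d)$. Suppose there are lifts $X_1,\dots,X_d\in B$ of the coordinates and commuting $\Lambda$-linear derivations $D_1,\dots,D_d$ of $B$ with $D_iX_j=\delta_{ij}$. Then there is a ring isomorphism $B\to C^\infty(J^d)[[\hbar]]$ that fixes $\hbar$, is the identity modulo $\hbar$, and carries $D_i$ to $\partial_i$.
\end{thm}

The isomorphism need not be $\R$-linear. We first realize $B$ as an algebra of possibly wild functions. We then change the scalars so that the functions of one variable become smooth. Finally, positivity gives smoothness in all variables.

\subsection{Elements of $B$ as functions}
The derivation $D_i$ reduces to $\partial_i$ modulo $\hbar$. For $S\subset\{1,\dots,d\}$, let $B_S$ be the joint kernel of the $D_i$ with $i\notin S$. It is complete and torsion-free.

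We claim that $B_S/\hbar B_S=C^\infty(J^S)$, and argue by descending induction on $S$. Assume the claim for $S$, and let $i\in S$ and $S'=S\setminus\{i\}$. Since $\partial_i$ is surjective on $C^\infty(J^S)$, successive approximation shows that $D_i$ is surjective on $B_S$. So any lift of a function killed by $\partial_i$ can be corrected to lie in $\ker D_i$. This proves the claim for $S'$. In particular $B_\emptyset=\Lambda$.

If $\gamma\in B_{S'}$ reduces to a function with values in $J$, then
\begin{equation}\label{div}
B_S=B_{S'}\oplus(X_i-\gamma)B_S.
\end{equation}
Indeed, $(u,v)\mapsto u+(X_i-\gamma)v$ is bijective modulo $\hbar$ by Hadamard's lemma, hence bijective.

Apply \eqref{div} repeatedly with constant $\gamma$. We find that for each $a\in J^d$ there is a unique $\Lambda$-algebra map $B\to\Lambda$ with $X_i\mapsto a_i$. Write it as
\[
u\longmapsto u(a)=\sum_{k\ge0}\hbar^ku_k(a).
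\]
The function $u_0$ is the reduction of $u$. Hence, if $u(a)\equiv0$ modulo $\hbar^k$ for all $a$, then $u\in\hbar^kB$. So we may regard $B$ as an algebra of functions $J^d\to\Lambda$, and congruences in $B$ can be checked pointwise. Elements of $B_S$ depend only on the variables in $S$. Freezing the variable $x_i$ is the projection $B_S\to B_{S'}$ in \eqref{div}, and it commutes with $D_j$ for $j\ne i$.

For $u\in B_S$ and $s,t\in J$, choose $v\in B_S$ with $D_iv=u$ and put
\[
\int_s^tu\,\dd X_i=v|_{x_i=t}-v|_{x_i=s}\ \in B_{S'}.
\]
This is independent of $v$. It is $\Lambda$-linear and commutes with freezing the other variables.

\begin{lem}\label{bounded}
Fix $S$ and $k$. If $u_k$ is locally bounded for every $u\in B_S$, then every such $u_k$ is smooth, and $(D_iu)_k=\partial_iu_k$.
\end{lem}

\begin{proof}
For each $a$, repeated use of \eqref{div} gives $u^{ij}\in B_S$ with
\[
u=u(a)+\sum_{i\in S}(X_i-a_i)(D_iu)(a)+\sum_{i,j\in S}(X_i-a_i)(X_j-a_j)u^{ij}.
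\]
Take the coefficient of $\hbar^k$. As the $u^{ij}_k$ are locally bounded, $u_k$ is differentiable at $a$, with partial derivatives $(D_iu)_k(a)$. Now iterate.
\end{proof}

\subsection{Changing scalars}
Let $\theta$ be a derivation of $\R$, let $k\ge1$, and put $\sigma=\exp(\hbar^k\theta)\in\Sigma$. If we let $\Lambda$ act on $B$ through $\sigma$, the hypotheses of the theorem still hold, with the same $X_i$ and $D_i$. The evaluation maps change by
\begin{equation}\label{change}
u^{\mathrm{new}}(a)\equiv u(a)+\hbar^k\Bigl(\sum_i\theta(a_i)\,\partial_iu_0(a)-\theta\bigl(u_0(a)\bigr)\Bigr)\pmod{\hbar^{k+1}}.
\end{equation}
To see this, write $u=\sigma(u^{\mathrm{new}}(a))+\sum_i(X_i-\sigma(a_i))v^i$ and apply the old evaluation at $a$, noting that $v^i_0(a)=\partial_iu_0(a)$.

\subsection{Functions of one variable}
Applying \eqref{div} in $B_{\{i,j\}}$ with $\gamma=X_j$ shows that all the $B_{\{i\}}$ are the same algebra of functions $J\to\Lambda$. Call it $P$. For $n\ge1$ let $I_n=\bigl(\frac1{2n+2},\frac1{2n+1}\bigr)$, with midpoint $t_n$.

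\begin{lem}\label{cut}
Let $O\subset J^2$ be the union of the rectangles $I_m\times I_n$, and let $O'$ be the union of some of them. If $u\in B_{\{1,2\}}$ vanishes outside $O$ modulo $\hbar^N$, then the function $1_{O'}u$ is congruent modulo $\hbar^N$ to an element of $B_{\{1,2\}}$. The same holds for $P$ and the intervals $I_n$.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being empty. The complement of $O$ is the closure of its interior, so $u_0$ is flat on it. Hence $1_{O'}u_0$ is smooth, and it is flat outside $O'$. By (F3) it is a product of $N$ smooth functions that vanish outside $O'$. The product of arbitrary lifts of these factors is a lift $u'$ of $1_{O'}u_0$ that vanishes outside $O'$ modulo $\hbar^N$.

Construct $u''$ in the same way for $O\setminus O'$. Then $u-u'-u''=\hbar v$, where $v$ vanishes outside $O$ modulo $\hbar^{N-1}$. Since $1_{O'}u\equiv u'+\hbar\,1_{O'}v$, the induction hypothesis applies. The proof in one variable is the same.
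\end{proof}

\begin{prop}\label{one}
After a change of scalars by an element of $\Sigma$, we have $P=C^\infty(J)[[\hbar]]$, with the usual derivative and integral.
\end{prop}

\begin{proof}
Let $k\ge1$, and suppose that $u_j$ is smooth for all $u\in P$ and $j<k$. We will find $\theta$ such that, after changing scalars by $\exp(\hbar^k\theta)$, every $u_k$ is locally bounded. This suffices. Indeed, Lemma~\ref{bounded} then advances the induction, the successive changes converge $\hbar$-adically, and evaluation modulo $\hbar^{k+1}$ depends only on the action of scalars modulo $\hbar^{k+1}$.

In the rest of the proof, $\equiv$ means congruence modulo $\hbar^{k+1}$.

\smallskip
\emph{Step 1: the error term.}
The map $P\to C^\infty(J)[\hbar]/\hbar^k$ is surjective. By Lemma~\ref{bounded} it respects derivatives, and hence integrals. So for $f\in C^\infty(J)$ there is $\tilde f\in P$ with $\tilde f\equiv f+\hbar^kb(f)$. The function $b(f):J\to\R$ is determined up to a smooth function. Modulo smooth functions, $b$ is $\R$-linear, kills constants, and satisfies
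\begin{align}
b(fg)&=f\,b(g)+g\,b(f),\label{leib}\\
b(f\circ\gamma)&=b(f)\circ\gamma+(f'\circ\gamma)\,b(\gamma)\qquad(\gamma:J\to J\text{ smooth}).\label{chain}
\end{align}
Only \eqref{chain} needs proof. Regard $\tilde f$ as an element of $B_{\{1\}}$ and $\tilde\gamma$ as an element of $B_{\{2\}}$. By \eqref{div}, $\tilde f=g+(X_1-\tilde\gamma)v$ with $g\in B_{\{2\}}$, and $v_0(\gamma(y),y)=f'(\gamma(y))$. Evaluating at $(\gamma(y),y)$ gives
\[
g\equiv f\circ\gamma+\hbar^k\bigl(b(f)\circ\gamma+(f'\circ\gamma)\,b(\gamma)\bigr).
\]

\smallskip
\emph{Step 2: binary expansions.}
Fix a nonnegative bump function that is a positive constant near its centre. Let $\psi_n$ be a translated and rescaled copy, supported in $I_n$ and centred at $t_n$, with $\int\psi_n^2=2^{-n}$. Put $\psi=\sum\psi_n$, $\varphi_n=\psi_n^2$ and $\varphi=\psi^2$. The lengths of the $I_n$ decrease only polynomially. So $\psi$ is smooth, and so is $\sum s_n\varphi_n$ for every bounded sequence $(s_n)$. The element $\tilde\varphi=\tilde\psi^2\in P$ satisfies $\tilde\varphi\equiv\varphi+\hbar^kq$, where $q=2\psi\,b(\psi)$ vanishes outside $\bigcup I_n$.

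For each $s\in[0,1]$ fix a set $E(s)$ of positive integers with $\sum_{m\in E(s)}2^{-m}=s$. By Lemma~\ref{cut} there is $\tilde\varphi_s\in P$ congruent to $\tilde\varphi$ on the intervals $I_m$ with $m\in E(s)$, and to zero elsewhere. Define $\beta(s)\in\R$ by
\[
\int_0^{1/2}\tilde\varphi_s\,\dd X_1\equiv s+\hbar^k\beta(s).
\]

Let $(s_n)$ be any sequence in $[0,1]$. Use Lemma~\ref{cut} to cut $\tilde\varphi(x_1)\tilde\varphi(x_2)$ down to the rectangles $I_m\times I_n$ with $m\in E(s_n)$, and integrate in $X_1$ from $0$ to $1/2$. We obtain an element of $P$ congruent to $(s_n+\hbar^k\beta(s_n))\tilde\varphi$ on each $I_n$, and to zero elsewhere. Therefore
\begin{equation}\label{seq}
b\Bigl(\sum_m s_m\varphi_m\Bigr)(t_n)=\beta(s_n)\varphi(t_n)+s_nq(t_n)+O(1).
\end{equation}
Here and below $O(1)$ denotes a bounded sequence in $n$.

\smallskip
\emph{Step 3: a derivation of $\R$.}
By \eqref{seq} and the additivity of $b$, the sequence
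\[
\bigl(\beta(s_n+s_n')-\beta(s_n)-\beta(s_n')\bigr)\varphi(t_n)
\]
is bounded for \emph{all} sequences with $s_n,s_n',s_n+s_n'\in[0,1]$. Hence $\beta(s+s')-\beta(s)-\beta(s')$ is bounded on its domain; otherwise we could choose the $n$th pair to make it exceed $n/\varphi(t_n)$ in absolute value. In the same way, for each $c\in[0,1]$, the function $\beta(cs)-c\beta(s)$ is bounded on $[0,1]$.

Let $\bar\beta$ be the $1$-periodic extension of $\beta|_{[0,1)}$. Its additivity defect is bounded on $\R^2$. Indeed, if $s,s'\in[0,1)$ and $s+s'\ge1$, then both $\beta(s)-\beta(s+s'-1)-\beta(1-s')$ and $\beta(1-s')+\beta(s')$ are uniformly bounded. By Hyers' argument \cite{Hy}, the limit
\[
\theta(s)=\lim_{j\to\infty}2^{-j}\bar\beta(2^js)
\]
exists, is additive, and differs from $\bar\beta$ by a bounded function. Clearly $\theta(1)=0$.

For $c\in[0,1]$, the additive function $s\mapsto\theta(cs)-c\theta(s)$ is bounded on $[0,1]$. So it is linear, and setting $s=1$ shows that it equals $s\theta(c)$. By additivity this holds for all $c$. Thus $\theta$ is a derivation of $\R$.

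\smallskip
\emph{Step 4: boundedness.}
Change scalars by $\exp(\hbar^k\theta)$. By \eqref{change}, the new error term is
\[
b'(f)(a)=b(f)(a)+\theta(a)f'(a)-\theta(f(a)).
\]
Step 1 applies to it as well. The function $\sum s_m\varphi_m$ is constant near each $t_n$, and $\beta-\theta$ is bounded on $[0,1]$. So \eqref{seq} becomes
\begin{equation}\label{seq2}
b'\Bigl(\sum_m s_m\varphi_m\Bigr)(t_n)=s_n\lambda_n+O(1),\qquad \lambda_n=q(t_n)-\theta(\varphi(t_n)).
\end{equation}
By linearity this holds for all sequences in $[-1,1]$. The numbers $\lambda_n$ do not depend on the sequence.

Call $g\in C^\infty(J)$ \emph{small} if, for every $n$, it is constant near $t_n$ and $|g(t_n)|\le\varphi(t_n)/(1+|\lambda_n|)$. For small $g$ we claim that $b'(g)(t_n)=O(1)$. Put $s_n=g(t_n)/\varphi(t_n)$. The function $g-\sum s_m\varphi_m$ is flat on $\{0,t_1,t_2,\dots\}$. By (F3) it is a product of two smooth functions that vanish there. The claim now follows from \eqref{leib} and \eqref{seq2}.

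Suppose some $b'(f)$ is not locally bounded. Choose $a_n\to a\in J$ with $|b'(f)(a_n)|\to\infty$, and put
\[
\gamma=a+\sum_n\frac{a_n-a}{\varphi(t_n)}\,\varphi_n .
\]
After replacing $(a_n)$ by a sufficiently fast subsequence, $\gamma$ is a smooth map $J\to J$, and both $\gamma-a$ and $f\circ\gamma-f(a)$ are small. Since $\gamma(t_n)=a_n$, evaluating \eqref{chain} at $t_n$ gives $b'(f)(a_n)=O(1)$. This is a contradiction.

Finally, every $u\in P$ is congruent to $\sum_{j<k}\hbar^j\widetilde{u_j}$ plus $\hbar^k$ times an element of $P$. So, with the new scalars, $u_k$ differs from $b'(u_0)$ by a smooth function. Hence it is locally bounded.
\end{proof}

\subsection{Positivity: proof of Theorem \ref{rigid}}
Change scalars as in Proposition~\ref{one}. We prove by induction on $|S|$ that all coefficients of all elements of $B_S$ are smooth. Let $S=S'\sqcup\{i\}$, and write points of $J^S$ as $(x,z)$ with $x=x_i$. For $u\in B_S$ each slice $u(\cdot,z)$ lies in $P$. So each $u_j$ is smooth in $x$, and $(D_iu)_j=\partial_xu_j$.

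Let $L\subset J^{S'}$ be compact. For $\chi\in C_c^\infty(J)\subset P$, the function $z\mapsto\int\chi(x)u(x,z)\,\dd x$ belongs to $B_{S'}$. Its coefficients are therefore smooth, and so are bounded on $L$. By the Banach--Steinhaus theorem, for each $j$ the distributions $u_j(\cdot,z)$, $z\in L$, form an equicontinuous family. Consequently
\begin{equation}\label{BS}
\sup_{z\in L}\Bigl|\int\chi(x)\,g(x,z)\,u_j(x,z)\,\dd x\Bigr|<\infty
\end{equation}
for all $u\in B_S$, all $j$, all $\chi\in C_c^\infty(J)$ and all $g\in C^\infty(J^S)$.

Now let $k\ge1$, and assume that $u_0,\dots,u_{k-1}$ are smooth for every $u\in B_S$. The coefficient of $\hbar^{2k}$ in $u^2$ gives
\[
u_k^2=(u^2)_{2k}-2\sum_{j<k}u_j\,u_{2k-j}.
\]
Estimate \eqref{BS} applies to every term on the right. Hence $\int\chi\,u_k^2\,\dd x$ is bounded for $z\in L$. Replacing $u$ by $D_iu$, we see that $\int\chi\,(\partial_xu_k)^2\,\dd x$ is bounded too.

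Take $\chi\ge0$. Since $u_k$ is real, these bounds control the local $H^1$ norms of $u_k(\cdot,z)$, uniformly for $z\in L$. The Sobolev inequality in one variable shows that $u_k$ is locally bounded on $J^S$. By Lemma~\ref{bounded} it is smooth. This completes both inductions.

Evaluation is thus a ring homomorphism $B\to C^\infty(J^d)[[\hbar]]$. It is the identity modulo $\hbar$, hence bijective. By Lemma~\ref{bounded} it carries $D_i$ to $\partial_i$. \qed

\section{The classification of star products}

Let $\star$ be a real or Hermitian star product quantizing $\omega$, and put $\cA=(A[[\hbar]],\star)$. By Darboux's theorem, $M$ is covered by charts $U\cong J^d$ in which $\pi_{ij}=\{x_i,x_j\}$ is a constant invertible matrix with \emph{rational} entries.

\begin{prop}\label{local}
For each such chart there is a ring homomorphism
$\Psi_Uf=f|_U+\sum_{j\ge1}\hbar^j\Psi_{U,j}f$
from $\cA$ to $C^\infty(U,\K)[[\hbar]]$ with the Moyal product.
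\end{prop}

\begin{proof}
\emph{Localization.} The $C_j$ need not be local, so we localize algebraically, as in \cite{Ka}. Let $\mathcal S\subset\cA/\hbar^m$ consist of the elements whose reduction has no zero in $U$. For $s\in\mathcal S$ we have $(\mathrm{ad}\,s)^m=0$. Expanding $(\mathrm{ad}\,s)^mu=0$ shows that $s^mu$ is a left multiple of $s$ and $us^m$ is a right multiple of $s$. It also shows that $us=0$ implies $s^mu=0$, and that $su=0$ implies $us^m=0$. So $\mathcal S$ is a two-sided denominator set.

The corresponding localization of $A$ is $C^\infty(U,\K)$. To see this, take nonnegative $\chi_n\in C_c^\infty(U)$ without common zeros in $U$. Given $f\in C^\infty(U,\K)$, choose $c_n>0$ so small that $s=\sum c_n\chi_n$ and $g=\sum c_n\chi_nf$ converge in $C^\infty(M)$. Then $f=g/s$ on $U$, and $s$ annihilates every function that vanishes on $U$.

Ore localization is exact. So $\cA_U=\varprojlim_m\mathcal S^{-1}(\cA/\hbar^m)$ is a complete torsion-free $\K[[\hbar]]$-algebra with reduction $C^\infty(U,\K)$, and there is a homomorphism $\cA\to\cA_U$ lifting restriction. The bracket induced on $C^\infty(U,\K)$ is a biderivation extending the given one, so it is the given Poisson bracket. In the Hermitian case the involution extends to $\cA_U$.

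\smallskip
\emph{Darboux coordinates.} In the Hermitian case put $t=\mathrm i\hbar$ and choose all lifts below to be self-adjoint. Note that $t$ is self-adjoint, and so is $\hbar^{-1}[u,v]$ when $u$ and $v$ are. In the real case put $t=\hbar$.

Suppose lifts $X_i$ of the $x_i$ satisfy $\hbar^{-1}[X_i,X_j]=\pi_{ij}+t^kr_{ij}$ with $k\ge1$. By the Jacobi identity, the reductions of the $r_{ij}$ are the components of a closed real $2$-form in the constant frame $\{x_i,\cdot\}$. By the Poincar\'e lemma they equal $\{x_i,g_j\}-\{x_j,g_i\}$ for real functions $g_i$. Subtracting $t^k$ times a lift of $g_i$ from $X_i$ raises $k$ by one. In the limit we get $[X_i,X_j]=\hbar\pi_{ij}$. The derivations
\[
D_i=\hbar^{-1}\sum_j(\pi^{-1})_{ij}\,\mathrm{ad}\,X_j
\]
then commute and satisfy $D_iX_j=\delta_{ij}$.

\smallskip
\emph{Removing the Moyal twist.} Let $\mu$ be the product of $\cA_U$ and put $\Pi=\sum\pi_{ij}D_i\otimes D_j$. Define
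\[
u\cdot v=\mu\bigl(e^{-\hbar\Pi/2}(u\otimes v)\bigr).
\]
Since the $D_i$ are commuting derivations, this product is associative \cite{Ge}, and the $D_i$ are derivations of it. Direct computation gives
\[
X_i\cdot v=X_iv-\tfrac12[X_i,v]=vX_i+\tfrac12[X_i,v]=v\cdot X_i .
\]
If all commutators for the new product lie in $\hbar^k\cA_U$, their leading terms define a biderivation of $C^\infty(U,\K)$. This biderivation kills the coordinates, so it is zero. By induction on $k$, the new product is commutative.

In the real case we apply Theorem~\ref{rigid} to $B=(\cA_U,\cdot)$. In the Hermitian case the $D_i$ commute with the involution, and $\overline{u\cdot v}=\bar v\cdot\bar u$ because $\pi$ is antisymmetric and $\bar\hbar=-\hbar$. So the self-adjoint elements form a commutative $\R[[t]]$-algebra $B$, with $B/tB=C^\infty(U,\R)$ and $\cA_U=B\oplus\mathrm iB$. We apply Theorem~\ref{rigid} to $B$, with parameter $t$, and extend the isomorphism by $\mathrm i\mapsto\mathrm i$.

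In both cases we get a ring isomorphism $(\cA_U,\cdot)\to C^\infty(U,\K)[[\hbar]]$ that fixes $\hbar$, is the identity modulo $\hbar$, and carries $D_i$ to $\partial_i$. The product $\mu$ is recovered from the new one by applying $e^{\hbar\Pi/2}$, a series with rational coefficients. So the isomorphism carries $\mu$ to the Moyal product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(a) We argue by induction on $r$, in the class of associative products \eqref{star} with biadditive coefficients that admit homomorphisms $\Psi_U$ as in Proposition~\ref{local}. This class is stable under ring equivalence.

Suppose $C_j$ is bidifferential for $j<r$. By Lemma~\ref{compare}, $C_r-\delta\Psi_{U,r}$ is bidifferential on $U$. Take a locally finite partition of unity $(\chi_U)$ subordinate to the charts, and put $T=\sum\chi_U\Psi_{U,r}:A\to A$. Then
\[
C_r-\delta T=\sum_U\chi_U\,(C_r-\delta\Psi_{U,r})
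\]
is bidifferential on $M$. Transporting the product along $\id+\hbar^rT$ replaces $C_r$ by $C_r-\delta T$ and leaves the lower coefficients unchanged. The composite of these ring equivalences converges $\hbar$-adically, and the limit product is differential.

(b) Let $\star_0$ be a real star product quantizing $\omega$. Let $S$ be a ring equivalence from $\star_0$ to a differential star product $\star$. The centre of either algebra is $\R[[\hbar]]$ times its unit. Indeed, the leading coefficient of a central element Poisson-commutes with all functions, so it is constant, and we can subtract it and repeat. Thus $S$ induces some $\sigma\in\Sigma$ on the centres, and $S(\lambda u)=\sigma(\lambda)S(u)$ for $\lambda\in\R[[\hbar]]$. It follows that $S_\sigma^{-1}S$ is a linear equivalence from $\star_0$ to $\star^\sigma$.

For uniqueness, let $S$ be an equivalence from $\star_1^\sigma$ to $\star_2^\tau$, where $\star_1$ and $\star_2$ are differential. Then $S_\tau SS_\sigma^{-1}$ is a ring equivalence from $\star_1$ to $\star_2$, and it is semilinear for $\tau\sigma^{-1}$. By Lemma~\ref{compare} all its coefficients are differential operators, so it is linear. Hence $\sigma=\tau$, and $\star_1$ and $\star_2$ are differentially equivalent.

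Conversely, an equivalence $S$ from $\star_1$ to $\star_2$ gives the equivalence $S_\sigma^{-1}SS_\sigma$ from $\star_1^\sigma$ to $\star_2^\sigma$. The classification of differential star products by $H^2(M,\R)[[\hbar]]$ \cite{Fe,NT,De,BCG} now gives the stated bijection.
\end{proof}

\end{document}
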